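\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Fbar}{\overline F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Phase Transition for Killed Branching
Random Walks with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a heavy-tailed branching random walk killed below the barrier
$a(n/m)$, where $a$ is the inverse-tail scale of the displacements. Samanta
proved that it dies out almost surely when $m<4$ and, under a condition on the
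left tail, survives with positive probability when $m>4$. We give a short,
self-contained proof of this theorem, which also shows that the left-tail
condition can be dropped. Extinction comes from Markov's inequality for a sum
of independent variables, together with the bound $y(1-y)\le 1/4$. Survival
comes from an induction on the generating function of the offspring law. The
proof uses no record times, no second moments and no truncation of the tree.
\end{abstract}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $\rho$, whose offspring variable
$\xi$ has mean
\begin{equation}\label{eq:GW1}
\mu:=\E[\xi]\in(1,\infty).\tag{GW1}
\end{equation}
The vertices $v\ne\rho$ carry independent copies $X_v$ of a real random
variable $X$, which are also independent of $\T$. Write $|v|$ for the
generation of $v$. For $1\le j\le|v|$, let $X_j(v)$ be the displacement carried
by the vertex of generation $j$ on the path from $\rho$ to $v$, and put
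\[
S_j(v):=X_1(v)+\cdots+X_j(v).
\]
Given a barrier $(b_n)_{n\ge1}$, call $v$ \emph{alive} if $S_j(v)\ge b_j$ for
all $1\le j\le|v|$. The killed branching random walk \emph{survives} if every
generation contains an alive vertex. A \emph{ray} is an infinite line of
descent from $\rho$, and along a given ray we simply write $X_n$ and $S_n$.
Each vertex has finitely many children, so by K\"onig's lemma survival means
that some ray has $S_n\ge b_n$ for all $n\ge1$.

For light-tailed displacements, Biggins, Lubachevsky, Shwartz and Weiss
\cite{BLSW} settled the question of survival for linear barriers. Gantert, Hu
and Shi \cite{GHS} and Jaffuel \cite{Jaffuel} later studied barriers close to
the critical line. For heavy-tailed displacements without killing, the maximum
was studied by Durrett \cite{Durrett} and Gantert \cite{Gantert}. Samanta
\cite{Samanta} combined heavy tails with a superlinear barrier and discovered
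the phase transition considered here. Samanta and Roy \cite{SR} have since
described the extremal particles and the surviving rays in the survival phase,
again with the help of the record times used in \cite{Samanta}.

Put $\Fbar(x):=\P(X\ge x)$, fix $m>0$, and take
\[
b_n:=a(n/m),\qquad n\ge1.
\]
The assumptions on $a$ are those of \cite{Samanta}.
\begin{enumerate}[label=(A\arabic*),leftmargin=3.2em]
\item $a:(0,\infty)\to(0,\infty)$ is strictly increasing, and $a(t)/t\to\infty$
as $t\to\infty$.
\item $\log_\mu\Fbar(a(t))=-t+o(t)$ as $t\to\infty$.
\item For each $q>0$, $\log_\mu\Fbar(a(t/q)/t)=-t/q+o(t)$ as $t\to\infty$.
\end{enumerate}
The survival statement in \cite{Samanta} requires one more hypothesis, which we
shall not need:
\begin{equation}\label{eq:Lm}
\sum_{n\ge2}n\,\P\bigl(X<-b_{n-1}/n\bigr)<\infty.\tag{$L_m$}
\end{equation}

\begin{remark}
Condition \eqref{eq:Lm} does not follow from the others. Take $\xi=2$ and
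$a(t)=2^t$, and let $\Fbar(x)=1/(2x)$ for $x\ge1$ and $\P(X<-x)=1/(2\log x)$ for
$x\ge e$. Then (A1)--(A3) hold, but the terms of the series in \eqref{eq:Lm}
tend to $m/(2\log2)>0$.
\end{remark}

We prove the following statement, which is the main theorem of \cite{Samanta}
with \eqref{eq:Lm} removed.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:GW1} and \textnormal{(A1)--(A3)} hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $m<4$, the probability of survival is zero.
\item For $m>4$, the probability of survival is positive.
\end{enumerate}
\end{theorem}

The extinction proof in \cite{Samanta} locates the successive record
displacements along a ray, and takes a union bound over all admissible
sequences of record times. We instead give each displacement an integer
\emph{reach}, which is roughly the last generation at which that displacement
could hold a particle above the barrier. The reaches are independent and have
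an exponential moment. Their sums therefore form an ordinary light-tailed
branching random walk, and the classical first-moment bound
\cite{Hammersley,Kingman,Biggins} shows that this walk has speed less than $4$
when $m<4$. A deterministic lemma shows that a surviving ray would need speed
at least $4$.

The survival proof in \cite{Samanta} compares the first moments of two embedded
trees, applies the second moment method, and then truncates the offspring law.
We instead prescribe one lower bound for each single displacement, depending
only on its generation. This is an independent percolation on $\T$, and a
one-step recursion bounds its survival probability from below.

Several ideas come from \cite{Samanta}: that an alive path of length $n$ has a
displacement of at least $b_n/n$, that the constant $4$ has a deterministic
origin, and that one can survive by jumping at dyadic times while limiting the
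losses in between. The reach is a variant of the barrier horizon of \cite{SR}.
Our deterministic lemma is a form of the folklore lower bound of $4$ for online
bidding; see Chrobak, Kenyon, Noga and Young \cite[Theorem~2(a)]{CKNY}. Our
percolation lemma is a survival criterion of a familiar kind for branching
processes in varying environment \cite{Agresti,Lyons,BM}, and its proof uses
the comparison principle for generating functions described by Bertacchi,
Rodriguez and Zucca \cite[Section~2]{BRZ}. Both lemmas are proved in full, and
no result of the papers cited is assumed.

Section~\ref{sec:proof} deduces the theorem from these two lemmas, and
Section~\ref{sec:lemmas} proves them. Section~\ref{sec:discussion} comments on
the role of the assumptions.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of extinction when \texorpdfstring{$m<4$}{m<4}}

The deterministic input is the following.

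\begin{lemma}\label{lem:four}
Let $\ell_1,\ell_2,\ldots$ be non-negative integers and let $M>0$. Suppose
that, for all large $n$,
\[
\max_{j\le n}\ell_j>n
\qquad\text{and}\qquad
\sum_{j\le n}\ell_j\le Mn.
\]
Then $M\ge4$.
\end{lemma}

Choose $M\in(m,4)$ and $z\in(\mu^{1/M},\mu^{1/m})$. By (A3) with $q=m$ we have
$\Fbar(b_n/n)=\mu^{-n/m+o(n)}$, so $\sum_n z^n\Fbar(b_n/n)$ converges. Since
$\mu z^{-M}<1$, there is an integer $K\ge1$ such that
\[
\kappa:=\mu z^{-M}\Bigl(1+\sum_{n\ge K}z^{n+1}\Fbar(b_n/n)\Bigr)<1.
\]
Define the \emph{reach} of a real number $x$ by
\[
L(x):=\max\{n+1:\ n\ge K,\ x\ge b_n/n\},\qquad\max\varnothing:=0.
\]
It is finite because $b_n/n\to\infty$ by (A1). From
$z^{L(x)}\le1+\sum_{n\ge K}z^{n+1}\mathbf 1_{\{x\ge b_n/n\}}$ we get
$\mu z^{-M}\E[z^{L(X)}]\le\kappa$. Generation $n$ has $\mu^n$ vertices on
average, so Markov's inequality gives
\[
\E\Bigl[\#\Bigl\{v:\ |v|=n,\ \sum_{j\le n}L(X_j(v))>Mn\Bigr\}\Bigr]
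\le\mu^nz^{-Mn}\bigl(\E[z^{L(X)}]\bigr)^n\le\kappa^n.
\]
This is summable in $n$. Hence, almost surely, every ray satisfies
\begin{equation}\label{eq:sum}
\sum_{j\le n}L(X_j)\le Mn\qquad\text{for all large }n.
\end{equation}

On the other hand, if $n\ge K$ and $S_n\ge b_n$, then $X_j\ge b_n/n$ for some
$j\le n$. So every surviving ray satisfies
\begin{equation}\label{eq:max}
\max_{j\le n}L(X_j)>n\qquad\text{for all }n\ge K.
\end{equation}
As $M<4$, Lemma~\ref{lem:four} says that no ray satisfies both \eqref{eq:sum}
and \eqref{eq:max}. This proves (i).\qed

\subsection{Proof of survival when \texorpdfstring{$m>4$}{m>4}}

Here we use the following criterion, in which an empty product equals $1$.

\begin{lemma}\label{lem:perc}
Let $c_1,c_2,\ldots$ be real numbers and put $p_n:=\Fbar(c_n)$. Suppose that
\[
\inf_{n\ge0}\lambda^np_1\cdots p_n>0\qquad\text{for some }\lambda\in(0,\mu).
\]
Then, with positive probability, some ray has $X_n\ge c_n$ for all $n\ge1$.
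\end{lemma}

For each $t\in\{1,2,4,8,\ldots\}$, set
\[
c_t:=b_{2t},\qquad c_n:=-b_t/t\quad\text{for }t<n<2t.
\]
Any ray with $X_n\ge c_n$ for all $n$ survives. Indeed, we claim that
\begin{equation}\label{eq:block}
S_n\ge b_{2t}\qquad\text{for }t\le n<2t,\quad t=1,2,4,\ldots,
\end{equation}
which suffices because the barrier is increasing. For $t=1$, this says
$X_1\ge b_2$. For $t\ge2$, the preceding block gives $S_{t-1}\ge b_t$, and so
\[
S_n\ge b_t+b_{2t}-(n-t)\,b_t/t\ge b_{2t}\qquad\text{for }t\le n<2t.
\]
Thus \eqref{eq:block} holds by induction.

We now check the hypothesis of Lemma~\ref{lem:perc}. By (A1) and (A2), $\Fbar$
is positive everywhere, so every $p_n$ is positive. Along the powers of two,
(A2) gives $-\log_\mu p_t=2t/m+o(t)$. Along the other integers, $c_n\to-\infty$
by (A1), and therefore $-\log_\mu p_n\to0$. The powers of two up to $n$ add up
to less than $2n$, whence
\[
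-\log_\mu(p_1\cdots p_n)\le\frac{4n}{m}+o(n).
\]
Since $m>4$, we may take $\lambda\in(\mu^{4/m},\mu)$. The numbers
$\lambda^np_1\cdots p_n$ are then positive and tend to infinity, so
Lemma~\ref{lem:perc} applies. This proves (ii).\qed

\section{Proof of Technical Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:four}}

Write $H_n:=\max_{j\le n}\ell_j$ and $T_n:=\sum_{j\le n}\ell_j$. Choose $N\ge1$
so that both hypotheses hold for $n\ge N$, and let
\[
y:=\inf_{n\ge N}\frac{H_n}{T_n}\in[0,1].
\]
Fix $n\ge N$ and put $k:=H_n$, so that $k>n$. Since $H_k>k=H_n$, the value
$H_k$ occurs among $\ell_{n+1},\ldots,\ell_k$. Consequently
\[
T_n\le T_k-H_k\le(1-y)T_k\le(1-y)Mk=M(1-y)H_n.
\]
Dividing by $T_n$ and taking the infimum over $n\ge N$, we obtain
\[
1\le My(1-y)\le M/4.\tag*{\qedsymbol}
\]

\subsection{Proof of Lemma \ref{lem:perc}}

For $x\in[0,1]$, let $g(x):=1-\E[(1-x)^\xi]$. This is the probability that at
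least one child of a vertex succeeds, if the children succeed independently
with probability $x$. The function $g$ is non-decreasing, with $g(0)=0$ and
$g'(0+)=\mu>\lambda$. Hence there is $\delta\in(0,1]$ such that
$g(x)\ge\lambda x$ on $[0,\delta]$. By hypothesis, we can choose
$\varepsilon>0$ so small that
\[
w_n:=\frac{\varepsilon}{\lambda^np_1\cdots p_n}\le\delta
\qquad\text{for all }n\ge0.
\]

Call a vertex $v\ne\rho$ \emph{open} if $X_v\ge c_{|v|}$. Fix $N\ge1$. For
$0\le n\le N$, let $u_n$ be the probability that a given vertex of generation
$n$ has a line of descent to generation $N$ whose vertices in generations
$n+1,\ldots,N$ are all open. Then $u_N=1\ge w_N$, and the branching property
gives $u_{n-1}=g(p_nu_n)$. If $u_n\ge w_n$, it follows that
\[
u_{n-1}\ge g(p_nw_n)\ge\lambda p_nw_n=w_{n-1}.
\]
By backward induction, $u_0\ge w_0=\varepsilon$.

So, for every $N$, an open path joins the root to generation $N$ with
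probability at least $\varepsilon$. These events decrease in $N$, so their
intersection also has probability at least $\varepsilon$. On that
intersection, K\"onig's lemma provides an open ray.\qed

\section{Discussion}\label{sec:discussion}

Besides \eqref{eq:GW1} and (A1), part (i) used only the upper bound in (A3)
with $q=m$, and part (ii) used only the lower bound in (A2). The left tail
plays no role because Lemma~\ref{lem:perc} tolerates a factor $\mu^{-o(n)}$ in
$p_1\cdots p_n$. It is therefore enough that the probability of an excessive
loss in one step tends to zero. In \cite{Samanta}, the probability of avoiding
excessive losses along a whole path is kept bounded away from zero, which is
the purpose of \eqref{eq:Lm}.

We have not treated the case $m=4$. The examples in \cite[Section~3]{Samanta}
show that both outcomes are then compatible with (A1)--(A3).

\begin{thebibliography}{99}

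\bibitem{Agresti}
A.~Agresti. On the extinction times of varying and random environment branching
processes. \emph{J. Appl. Probab.} 12 (1975), 39--46.

\bibitem{BRZ}
D.~Bertacchi, P.~M.~Rodriguez and F.~Zucca. Galton--Watson processes in varying
environment and accessibility percolation. \emph{Braz. J. Probab. Stat.} 34
(2020), 613--628.

\bibitem{Biggins}
J.~D.~Biggins. The first- and last-birth problems for a multitype age-dependent
branching process. \emph{Adv. Appl. Probab.} 8 (1976), 446--459.

\bibitem{BLSW}
J.~D.~Biggins, B.~D.~Lubachevsky, A.~Shwartz and A.~Weiss. A branching random
walk with a barrier. \emph{Ann. Appl. Probab.} 1 (1991), 573--581.

\bibitem{BM}
E.~Broman and R.~Meester. Survival of inhomogeneous Galton--Watson processes.
\emph{Adv. Appl. Probab.} 40 (2008), 798--814.

\bibitem{CKNY}
M.~Chrobak, C.~Kenyon, J.~Noga and N.~E.~Young. Incremental medians via online
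bidding. \emph{Algorithmica} 50 (2008), 455--478. arXiv:cs/0504103.

\bibitem{Durrett}
R.~Durrett. Maxima of branching random walks. \emph{Z. Wahrsch. Verw. Gebiete}
62 (1983), 165--170.

\bibitem{Gantert}
N.~Gantert. The maximum of a branching random walk with semiexponential
increments. \emph{Ann. Probab.} 28 (2000), 1219--1229.

\bibitem{GHS}
N.~Gantert, Y.~Hu and Z.~Shi. Asymptotics for the survival probability in a
killed branching random walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
47 (2011), 111--129.

\bibitem{Hammersley}
J.~M.~Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2
(1974), 652--680.

\bibitem{Jaffuel}
B.~Jaffuel. The critical barrier for the survival of branching random walk with
absorption. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012),
989--1009.

\bibitem{Kingman}
J.~F.~C.~Kingman. The first birth problem for an age-dependent branching
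process. \emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem{Lyons}
R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}
20 (1992), 2043--2088.

\bibitem{Samanta}
R.~J.~Samanta. A sharp phase transition for killed branching random walks with
heavy-tailed displacements. arXiv:2609.32480 (2026).

\bibitem{SR}
R.~J.~Samanta and R.~Roy. Extremal behaviour and geometry of surviving rays in
killed branching random walks with heavy-tailed displacements.
arXiv:2611.39653 (2026).

\end{thebibliography}

\end{document}
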